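\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Si}{\Sigma}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\lra}{\longrightarrow}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Diamond$\par\medskip}

\begin{document}
\title[Essential states and alternating branch loci]{Essential states and knot Floer homology for alternating branch loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $A$ be an annulus, and view $A\times I$ as the exterior of an unknot $B\subset S^3$. Let $\LL\subset A\times I$ be a link meeting the spanning disc of $B$ in an odd number of points. Then $B$ lifts to a null-homologous knot $\tB$ in the branched double cover $\Si(\LL)$, and the disc lifts to a Seifert surface, which we use to define the Alexander grading. In \cite{Rob}, L. Roberts compared the knot Floer homology of $\tB$ with the Khovanov skein homology of Asaeda, Przytycki and Sikora \cite{APS}. This note gives a short proof of his main theorem.

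As in \cite{Rob}, $\LL'$ is $\LL$ together with two split copies of the core of $A$, placed innermost, and $\widetilde H^{i;j,2k}(\LL')$ is its reduced skein homology, with the innermost circle marked. The Borromean knot in $\#^2(S^1\times S^2)$ is denoted $B(0,0)$. Coefficients are in $\F$. Knot Floer homology is the $E^1$ page of a spectral sequence converging to $\HF$, and skein homology is the $E^1$ page of one converging to Khovanov homology.

\begin{theorem}[Roberts]\label{thm:main}
Suppose that $\LL$ is non-split alternating, that is, it has a connected alternating diagram in $A$, and that it meets the spanning disc of $B$ in an odd number of points.
\begin{enumerate}
\item For each $k$ there is an isomorphism
$$
\HFK\big(-\Si(\LL)\#^2(S^1\times S^2),\,\tB\#B(0,0),\,k\big)\;\cong\;\bigoplus_{i,j}\widetilde H^{i;j,2k}(\LL').
$$
The left side lies in a single absolute $\Z/2\Z$-grading, and $j-2i$ is constant on the right side.
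\item These isomorphisms can be chosen to commute with $d^1$. They then identify the two spectral sequences, both of which collapse at $E^2$. The spectral sequence of $\tB$ itself also collapses at $E^2$.
\item For every $Spin^c$ structure $\mathfrak s$ on $\Si(\LL)$, we have $\tau(\tB,\mathfrak s)=0$.
\end{enumerate}
\end{theorem}

\noindent In the preprint version of \cite{Rob} the right side is written $H^{i;j,2k}(\LL)$. The reduced group of $\LL'$ is the one intended, since the unreduced homology of $\LL$ lies in odd annular gradings.

Call a complete resolution \emph{essential} if none of its circles bounds a disc in $A$. Our proof shows that both theories are sums over the essential resolutions. We twist the coefficients generically. This changes neither theory for $\LL$, but it makes every other resolution contribute zero. For an alternating diagram the essential resolutions all have the same height in the cube, so nothing cancels between them. Those with more than one circle disappear at $E^2$, which gives the collapse and the vanishing of $\tau$.

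The proof in \cite{Rob} constructs a filtered link surgeries spectral sequence and identifies its first page with the skein complex. It then reduces to a family of twisted unknots by a spanning tree model, analyzes these by a separate induction, and appeals to Lee's theorem on alternating links. The sequel \cite{Rob2} treats the Floer side alone, by exact triangles and a parity argument. It still reduces to the twisted unknots, and handles them by showing that their axes lift to alternating knots of signature zero and applying \cite{Alte}. We keep the triangles and the use of parity, and need none of the other steps. Our induction resolves an arbitrary crossing, and its only base cases are diagrams without crossings.

Twisting in order to remove resolutions is not a new idea. It is due to Baldwin, Ozsv\'ath and Szab\'o for branched double covers (see \cite{KK}), to Baldwin and Levine \cite{BL} for links in $S^3$, and to Roberts \cite{Rob3} for Khovanov homology. The closest work to Sections 2 and 3 is that of Duong and Roberts \cite{DR}. They reduce a twisted skein complex to the essential resolutions and show that, for alternating diagrams, these have one height. The change of basis in Section 3 is Jaeger's \cite{Jaeg}, with weights attached to crossings as in \cite{BL}. What we add is the parallel computation for $\tB$, and the observation that the same twisting computes the $E^2$ page in both theories.

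Sections 2 and 3 deal with the skein homology. Section 4 sets up the Floer complexes, and Section 5 proves the theorem.

\section{Essential states}

\noindent Fix a connected alternating diagram $D\subset A$ for $\LL$, with $n$ crossings. We take the spanning disc of $B$ to lie over a radial arc which avoids the crossings. For $u\in\{*,0,1\}^n$, let $D_u$ be obtained by giving the crossing $c$ its $u_c$-smoothing, in Khovanov's convention, or leaving it alone if $u_c=*$. A \emph{state} is an element $s\in\{0,1\}^n$, and its \emph{height} is $|s|=\sum_c s_c$.

A circle of $D_s$ is \emph{trivial} if it bounds a disc in $A$. Every state has an odd number of non-trivial circles. An \emph{essential} state is one without trivial circles, and we write $2g(s)+1$ for its number of circles. Put
$$
\zeta=t+2+t^{-1}=(t^{1/2}+t^{-1/2})^2,\qquad P(t)=\sum_{s\ \mathrm{essential}}\zeta^{\,g(s)},\qquad m=P(-1).
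$$
Thus $m$ counts the states with a single circle. These correspond to the spanning trees of the Tait graph, so $m=\det\LL>0$ (see \cite[\S3]{Doub}). In particular $\Si(\LL)$ is a rational homology sphere.

\begin{lemma}\label{lem:height}
All essential states have the same height, which we call $r$.
\end{lemma}

\begin{pf}
Since $D$ is connected and alternating, we can checkerboard color $A$ so that every $1$-smoothing joins two black corners. The black surface of $s$ is then the black surface of the all-$0$ state with $|s|$ bands attached. Its Euler characteristic is therefore $r-|s|$, for a constant $r$. If $s$ is essential, this surface is a union of annuli, so $|s|=r$.
\end{pf}

Our complexes will be finite dimensional over a field, with an increasing filtration indexed by $k\in\Z$ or $k\in\Z+\frac12$. The page $E^1$ is the homology of the associated graded complex, and $d^a$ lowers $k$ by $a$. We write $p(E^a)=\sum_k(\dim E^a_k)\,t^k$. These polynomials do not change when the field is extended.

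\section{The skein homology of an alternating diagram}

\noindent Let $\mathcal C=\bigoplus_s\mathcal C_s$ be the Khovanov complex of $D$. Here $\mathcal C_s$ has one tensor factor $\F[X]/(X^2)$ for each circle of $D_s$, with $1$ and $X$ labelled $+$ and $-$. The differential is $d=\sum_c d_c$, where $d_c$ is the saddle map changing $s_c$ from $0$ to $1$. Up to overall shifts, a generator has gradings $i=|s|$ and $j=|s|+\#(+)-\#(-)$.

Let $2k$ be the count $\#(+)-\#(-)$ taken over the non-trivial circles only. Each term of a merge or split map preserves $k$ or lowers it by one, so $k$ filters $\mathcal C$. By definition, $E^1(\mathcal C)$ is the skein homology of $\LL$. The reduced complex of $\LL'$ is $\mathcal C\otimes V$, where $V$ has zero differential and two generators, with $(i,j,2k)=\pm(0,1,1)$.

\begin{prop}\label{prop:skein}
We have $p(E^1(\mathcal C))=\zeta^{1/2}P(t)$ and $p(E^2(\mathcal C))=m\,\zeta^{1/2}$, and the spectral sequence collapses at $E^2$. Moreover, $j-2i-2k$ is constant on $E^1(\mathcal C)$.
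\end{prop}

\begin{pf}
Extend scalars to $\F(y_1,\dots,y_n)$, with one variable for each crossing. Let $h_c$ be the saddle map changing $s_c$ from $1$ to $0$, set to zero when $s_c=0$. It is filtered and $h_c^2=0$. Saddle maps at different crossings commute.

Put $x_c=d_ch_c+h_cd_c$. The formulas for merging and splitting give $x_c=X_Z+X_{Z'}$ on $\mathcal C_s$, where $Z$ and $Z'$ are the circles through the two arcs at $c$ and $X_Z$ is multiplication by $X$ on the factor of $Z$. In particular $x_c=0$ if $Z=Z'$. Also $h_cd_ch_c=h_cx_c=0$, because merging $Z$ and $Z'$ identifies $X_Z$ with $X_{Z'}$. Hence the filtered involution $1+y_ch_c$ conjugates $d$ to $d+y_cx_c$. It commutes with $x_{c'}$ for $c'\ne c$, and it preserves $j-2i$. Conjugating by all of these involutions, we may replace $d$ by $d+\sum_cy_cx_c$.

The part of the new differential which maps $\mathcal C_s$ to itself is $\sum_Z y_ZX_Z$. Here $y_Z$ is the sum of the $y_c$ over the crossings that join $Z$ to a different circle. Because $D$ is connected, $y_Z\neq0$ unless $Z$ is the only circle. So $\mathcal C_s$ is a tensor product of two-dimensional complexes, and there are two cases.
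\begin{itemize}
\item If $s$ has a trivial circle $Z$, then it also has a non-trivial one. Thus $y_Z\ne0$, and $X_Z$ preserves $k$. Hence $E^1(\mathcal C_s)=0$.
\item If $s$ is essential, the differential lowers $k$ by exactly one. Hence $p(E^1(\mathcal C_s))=\zeta^{g(s)+1/2}$. The differential is zero if $g(s)=0$, and $E^2(\mathcal C_s)=0$ if $g(s)>0$.
\end{itemize}
Let $\mathcal C_{\ge a}$ be the subcomplex formed by the states of height at least $a$. By Lemma \ref{lem:height}, the complexes $\mathcal C_{\ge r+1}$ and $\mathcal C/\mathcal C_{\ge r}$ are iterated extensions of complexes with $E^1=0$. Therefore the filtered maps
$$
\mathcal C\longleftarrow\mathcal C_{\ge r}\lra\mathcal C_{\ge r}/\mathcal C_{\ge r+1}=\bigoplus_{|s|=r}\mathcal C_s
$$
are isomorphisms on $E^1$, and so on every later page. This gives the two polynomials and the collapse. Finally, before the overall shifts, every generator of an essential state has $j-2i-2k=-r$.
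\end{pf}

\section{Resolutions in twisted knot Floer homology}

\noindent Let $Y_u=-\Si(D_u)$. Small balls around the crossings lift to solid tori, and the $Y_u$ are the results of refilling these tori. The knot $\tB$ and its Seifert surface lie in their complement.

As in \cite[\S4]{Doub} and \cite[\S8]{Knot}, we describe all the pairs $(Y_u,\tB)$ by one weakly admissible multi-diagram $(S,\alpha,\{\beta(u)\},w,z)$, of genus $N$. The surface $S$ contains disjoint punctured tori $S_c$, one for each crossing. Each $S_c$ contains three curves $\beta_c^*,\beta_c^0,\beta_c^1$, any two of which meet once. Up to small Hamiltonian translation, $\beta(u)$ consists of the curves $\beta_c^{u_c}$ and of $N-n$ fixed curves outside the $S_c$. The complement of the $S_c$ and the fixed curves is connected, so $w$ and $z$ are joined by an arc missing every $\beta$-curve.

Let $\Lambda=\F(T_1,\dots,T_N)$. Orient each $\alpha_i$ and mark a generic point on it. Give a class $\psi$ of Whitney polygons the weight $T^\psi=\prod_iT_i^{m_i}$, where $m_i$ is the multiplicity of $\partial\psi$ at the point marked on $\alpha_i$. Let $C(u)$ be the complex $\widehat{CF}(S,\alpha,\beta(u),w)$ over $\Lambda$, in which each disc is counted with its weight. We filter it by the Alexander grading, and write $E^a(u)$ for its pages.

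This is the usual totally twisted complex. Indeed, in each $Spin^c$ structure choose classes of discs from one generator to all the others, and rescale the generators by their weights. Every weight then becomes that of a periodic domain. Distinct periodic domains have distinct weights, because the curves of $\beta(u)$ are independent in $H_1(S)$. So $C(u)$ is the complex over $\F[H^1(Y_u)]$ of \cite[\S8]{Prop}, with its knot filtration, tensored with a field containing that ring. The dimensions of its pages may therefore be computed from any admissible diagram for $(Y_u,\tB)$; see also \cite[\S2.3]{Ni} and \cite[\S5]{Fink}. When $b_1(Y_u)=0$ there are no non-zero periodic domains, and we obtain
\begin{equation}\label{eq:untwist}
C(*,\dots,*)\;\cong\;\widehat{CF}(-\Si(\LL))\otimes\Lambda
\end{equation}
as complexes filtered by $\tB$.

We first treat the states. We use the following computation from \cite[\S\S7, 9]{Knot}. The untwisted group $\HFK(\#^{2g}(S^1\times S^2),\#^gB(0,0),k)$ has dimension $\binom{2g}{g+k}$, and it lies in the torsion $Spin^c$ structure and in Maslov grading $k$.

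\begin{lemma}\label{lem:states}
If the state $s$ is not essential, then $E^1(s)=0$. If it is essential, then $p(E^1(s))=\zeta^{g(s)}$, the group $E^1_k(s)$ lies in the torsion $Spin^c$ structure and in Maslov grading $k$, and $E^2_k(s)=0$ for $k\neq0$.
\end{lemma}

\begin{pf}
An innermost trivial circle is split from $B$ and from the other circles. It gives a summand $S^1\times S^2$ of $Y_s$ which misses $\tB$. Represent this summand by the standard genus one diagram, attached in the region of $w$. The complex then has a tensor factor $\Lambda\xrightarrow{1+T}\Lambda$, lying in one filtration level, where $T\neq1$ is the weight of the periodic domain. Hence $E^1(s)=0$.

If $s$ is essential, then $D_s$ is the closure of the trivial braid on $2g+1$ strands, where $g=g(s)$. So $\tB$ is the binding of the genus $g$ open book with trivial monodromy, which is $\#^gB(0,0)$. The associated graded complex of $C(s)$ is defined over $\F[T_1^{\pm1},\dots,T_N^{\pm1}]$, and setting every $T_i=1$ gives the untwisted complex. The rank of a matrix can only drop under this substitution. Thus, in each grading, the dimension of $E^1(s)$ is at most that of the untwisted homology. For fixed $k$ the latter lies in one Maslov grading and the two Euler characteristics agree, so the dimensions are equal.

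The differential $d^a$ lowers the Maslov grading by $1$ and $k$ by $a$. So only $d^1$ can be non-zero, and $E^2(s)$ is the associated graded of the total homology. If $g>0$, then $Y_s$ has an $S^1\times S^2$ summand, and the argument of the first paragraph, with the knot ignored, shows that the total homology is zero. If $g=0$, then $E^1(s)$ is already supported at $k=0$.
\end{pf}

Next we record the surgery triangle with these coefficients. Let $u_*,u_0,u_1$ agree except at one crossing $c$, where they take the values $*,0,1$. Counting holomorphic triangles which have $n_w=0$ and a corner at the top generator $\Theta$, each with its weight, defines chain maps
\begin{equation}\label{eq:triangle}
C(u_*)\lra C(u_0)\lra C(u_1)\lra C(u_*).
\end{equation}
These maps are filtered, because the surgeries miss the Seifert surface \cite[\S8]{Knot}.

\begin{lemma}\label{lem:exact}
The maps \eqref{eq:triangle} induce an exact triangle on $E^1$.
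\end{lemma}

\begin{pf}
The three manifolds form a surgery triad \cite[Proposition 2.1]{Doub}; our use of $-\Si$ accounts for the opposite smoothing convention there. Without the weights and without $z$, exactness is proved in \cite[\S4]{Doub}, as follows.

Write $f$ for the triangle maps and $H$ for the maps counting quadrilaterals. Two counts are made in diagrams containing no $\alpha$-curves: the triangle product of two consecutive top generators is zero, and the quadrilateral product of three is the top generator. By associativity, $f\circ f=\partial H+H\partial$, and $fH+Hf$ is homotopic to the triangle map onto a small translate of the same $\beta$-curves. That map is an isomorphism, since small triangles give the nearest point map and all other terms are of lower order in the area filtration. These two facts imply exactness, by the mapping cone lemma of \cite[\S4]{Doub}.

Now count only polygons with $n_w=n_z=0$, each with its weight. The associativity relations persist, because $n_z$ is additive and is non-negative on holomorphic polygons, while weights multiply under juxtaposition. A polygon with no side on $\T_\alpha$ has weight $1$. It also has $n_z=n_w$, since an arc from $w$ to $z$ misses the $\beta$-curves. So the two counts above are unchanged. The small triangles miss $z$ and have invertible weights, so the last map is still an isomorphism. The same lemma now gives exactness for the associated graded complexes.
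\end{pf}

\begin{lemma}\label{lem:parity}
The complexes $C(u)$ have $\Z/2\Z$-gradings, given up to a shift by local intersection signs, with the following properties.
\begin{enumerate}
\item In \eqref{eq:triangle} the middle map is odd and the other two are even.
\item For every essential state $s$, the group $E^1_k(s)$ lies in grading $k \bmod 2$.
\end{enumerate}
\end{lemma}

\begin{pf}
Orient all the curves, with translates oriented alike, and grade the generators by their local intersection signs. Modulo $2$, the index of a polygon is the sum of the gradings of its corners, plus a constant depending only on $N$ and the number of corners. The sign of $\Theta$ is determined by the intersection number of the two relevant curves in $S_c$. So each map in \eqref{eq:triangle} is homogeneous, and its degree depends neither on the other entries of $u$ nor on whether we use weights.

The sum of the three degrees is odd. To see this, smooth the other crossings and drop the weights, so that the homology groups are non-zero. The map $fH+Hf$ has degree one more than this sum, and it is homotopic to an even isomorphism. We may therefore choose constants $e_c(*),e_c(0),e_c(1)$ for each crossing so that shifting $C(u)$ by $\sum_ce_c(u_c)$ achieves (1).

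For a state $s$, the manifold $Y_s$ is a connected sum of copies of $S^1\times S^2$. In its torsion $Spin^c$ structure, our grading equals the Maslov grading plus a constant $\kappa(s)\in\Q/2\Z$. Let $s'$ be obtained from $s$ by changing one $0$ to a $1$. The untwisted map $\HF(Y_s)\to\HF(Y_{s'})$ is a merge or split map \cite[\S6]{Doub}, so it is non-zero. Its cobordism is a single two-handle with vanishing intersection form, so by the degree formula $(c_1^2-2\chi-3\sigma)/4$ of \cite{Four} it has Maslov degree $-\frac12$. It is odd by (1), so $\kappa(s')=\kappa(s)+\frac32$.

It follows that $\kappa(s)$ depends only on $|s|$. By Lemma \ref{lem:height} it takes one value on all the essential states. Lemma \ref{lem:states} now gives (2), after shifting all the $C(u)$ by the same amount.
\end{pf}

\section{Knot Floer homology for alternating branch loci}

\noindent Say that a state $s$ \emph{refines} $u$ if $s_c=u_c$ whenever $u_c\neq*$.

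\begin{prop}\label{prop:floer}
For every $u\in\{*,0,1\}^n$, the group $E^1_k(u)$ lies in grading $k\bmod2$, the group $E^2_k(u)$ vanishes for $k\ne0$, and $p(E^1(u))=\sum\zeta^{g(s)}$, where the sum is over the essential states refining $u$.
\end{prop}

\begin{pf}
We induct on the number of $*$'s. For states, this is Lemmas \ref{lem:states} and \ref{lem:parity}. Otherwise write $u=u_*$ at any unresolved crossing. The map $E^1_k(u_0)\to E^1_k(u_1)$ is odd, and by induction both groups lie in grading $k$. So it is zero. By Lemma \ref{lem:exact} we have a short exact sequence
$$
0\lra E^1(u_1)\lra E^1(u_*)\lra E^1(u_0)\lra0 .
$$
Its maps are even and preserve $k$, which proves the two claims about $E^1$. They also commute with $d^1$, since they come from filtered chain maps. Hence $E^2_k(u_1)\to E^2_k(u_*)\to E^2_k(u_0)$ is exact, and the outer terms vanish for $k\ne0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
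Take $u=(*,\dots,*)$ in Proposition \ref{prop:floer} and apply \eqref{eq:untwist}. The untwisted spectral sequence of $\tB\subset-\Si(\LL)$ has $p(E^1)=P(t)$, and its $E^2$ page is supported at $k=0$. It therefore collapses at $E^2$, and $\dim E^2=\sum_k(-1)^k\dim E^1_k=P(-1)=m$.

The absolute $\Z/2\Z$-grading is the grading by intersection signs, normalized so that each $\HF(-\Si(\LL),\mathfrak s)$ has Euler characteristic $1$ \cite[\S5]{Prop}. Hence $\HFK(-\Si(\LL),\tB,k)$ lies in absolute grading $k\bmod 2$. The spectral sequence splits over $Spin^c$ structures, and each summand has a non-zero $E^\infty$ page supported at $k=0$. So $\tau(\tB,\mathfrak s)=0$ for all $\mathfrak s$. The mirror of $D$ is also connected and alternating, so the same conclusions hold in $\Si(\LL)$. This proves (3) and the last sentence of (2).

The knot Floer homology of $B(0,0)$ has Poincar\'e polynomial $\zeta$ and Maslov grading equal to $k$. All differentials in its spectral sequence vanish, since $\HF(\#^2(S^1\times S^2))$ also has dimension $4$. The filtered complex of a connected sum is filtered homotopy equivalent to the tensor product \cite[\S7]{Knot}. So the spectral sequence of $\tB\#B(0,0)$ has $E^1_k$ in a single $\Z/2\Z$-grading for each $k$, collapses at $E^2$, and satisfies
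$$
p(E^1)=\zeta P(t),\qquad p(E^2)=m\,\zeta .
$$
By Proposition \ref{prop:skein}, the reduced complex $\mathcal C\otimes V$ of $\LL'$ has the same two polynomials. It also collapses at $E^2$, and $j-2i-2k$ is constant on its $E^1$ page.

A finite complex of vector spaces is determined up to isomorphism by the dimensions of its terms and of its homology groups. So the two complexes $(E^1,d^1)$, graded by $k$, are isomorphic. As all later differentials vanish, such an isomorphism identifies the spectral sequences. This proves (1) and (2).
\end{pf}

\section{An example}

\noindent Let $D$ be a connected alternating closure of a three-strand braid. The braid-like state is essential and has three circles. Any other state meets some radial arc just once, so it has only one non-trivial circle. Thus $P(t)=\zeta+\det\LL$, and $\HFK(\Si(\LL),\tB)$ has dimensions $1$, $\det\LL+2$, $1$ in Alexander gradings $1,0,-1$.

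For $\sigma_1\sigma_2^{-1}$ we get $1,3,1$, as expected, since $\tB$ is the figure eight knot in $S^3$. For $(\sigma_1\sigma_2^{-1})^2$ we get $1,7,1$, in agreement with Example 2 of \cite{Rob}. In each case $d^1$ cancels four generators, the number contributed by the braid-like state.

\begin{thebibliography}{99}

\bibitem{APS} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004), 1177--1210.

\bibitem{BL} J. Baldwin and A. Levine, \emph{A combinatorial spanning tree model for knot Floer homology}, Adv. Math. 231 (2012), 1886--1939.

\bibitem{DR} N. Duong and L. Roberts, \emph{Twisted skein homology}, arXiv:1209.2967.

\bibitem{Fink} E. Fink, \emph{On the twisted Floer homology of mapping tori of periodic diffeomorphisms}, arXiv:0910.2010.

\bibitem{Jaeg} T. Jaeger, \emph{A remark on Roberts' totally twisted Khovanov homology}, arXiv:1109.1805.

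\bibitem{KK} D. Kriz and I. Kriz, \emph{A spanning tree cohomology theory for links}, arXiv:1109.0064.

\bibitem{Ni} Y. Ni, \emph{Non-separating spheres and twisted Heegaard Floer homology}, arXiv:0902.4034.

\bibitem{Alte} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003), 225--254.

\bibitem{Prop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004), 1159--1245.

\bibitem{Knot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{Doub} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.

\bibitem{Four} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006), 326--400.

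\bibitem{Rob} L. Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. 17 (2013), 413--467. References are to the preprint, arXiv:0706.0741.

\bibitem{Rob2} L. Roberts, \emph{On knot Floer homology for some fibered knots}, arXiv:0706.0743.

\bibitem{Rob3} L. Roberts, \emph{Totally twisted Khovanov homology}, arXiv:1109.0508.

\end{thebibliography}

\end{document}
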